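\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
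\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp bounds for deformation spaces]{Sharp bounds for
  deformation spaces of lattices in solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Gamma$ be a Zariski-dense lattice in a simply connected,
  solvable Lie group $G$ whose maximal nilpotent normal subgroup $N$
  is connected.  Baues and Klopsch proved that the deformation space
  $\cD(\Gamma,G)$ is finite, of size bounded in terms of $\dim G$.
  We show that its size is bounded in terms of $k=\dim G/N$ alone,
  and that for every $k\ge1$ the optimal bound is half the largest
  order of a finite subgroup of $\GL_k(\Z)$.  We also determine the
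  optimal bound in terms of $\dim G$ in all sufficiently large
  dimensions: it is $2^t\,t!$ in dimensions $3t+4$ and $3t+5$, and
  $2^{t+1}\,t!$ in dimension $3t+6$.  The proofs combine finite group
  theory with the theorems of Baker and Waldschmidt on logarithms of
  algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected, solvable real Lie group with a
lattice~$\Gamma$.  Write $\mathcal{X}(\Gamma,G)$ for the set of
injective homomorphisms $\Gamma\to G$ whose image is a lattice.  The
quotient
\[
  \cD(\Gamma,G)=\Aut(G)\backslash\mathcal{X}(\Gamma,G)
\]
is the \emph{deformation space} of $\Gamma$ in $G$, and $\Gamma$ is
\emph{rigid} if this space is a point.  Rigidity holds if $G$ is
nilpotent, by Mal'tsev~\cite{Ma51}, and more generally if all
eigenvalues in the adjoint representation are real, by
Sait\^o~\cite{Sa57}.  It fails in general.  Starkov~\cite{St94}
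studied many examples, and Witte~\cite{Wi95} showed that lattice
embeddings of a Zariski-dense lattice still extend to crossed
automorphisms of~$G$.

The group $G$ is \emph{unipotently connected} if its maximal
nilpotent normal subgroup coincides with the nilradical $\Nil(G)$.
We call $(\Gamma,G)$ a \emph{standard pair} if $G$ is simply
connected, solvable and unipotently connected, and $\Gamma$ is a
Zariski-dense lattice in~$G$.  The main theorem of Baues and
Klopsch~\cite[Theorem~A]{BaKl13} says that for standard pairs
$|\cD(\Gamma,G)|$ is bounded by a function of $\dim G$.  Their bound
is a product of three factors, each at most the order of a finite
subgroup of $\GL_m(\Z)$ with $m\le\dim\Nil(G)$.  In the other
direction, they construct deformation spaces of size $t!$ in
dimension $5t$; see \cite[Example~2.3]{BaKl13}.  We know of no later
improvement of either estimate.  In this paper we obtain sharp
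bounds.

\subsection*{Bounds in terms of the codimension of the nilradical}
Let $\mu(k)$ be the largest order of a finite subgroup
of~$\GL_k(\Z)$.

\begin{thmABC}\label{thm:A}
  Let $(\Gamma,G)$ be a standard pair with $\dim G/\Nil(G)=k\ge1$.
  Then
  \[
    |\cD(\Gamma,G)|\le\tfrac12\,\mu(k).
  \]
  For every $k\ge1$ there is a standard pair for which equality holds.
\end{thmABC}

Thus the dimension of the nilradical plays no role; note that $k$ is
the rank of $\Gamma/\Fitt(\Gamma)$.  The numbers $\mu(k)$ were
determined by Feit; see \cite[Table~1]{BDEPS04} for the statement and
\cite{Re20} for a proof.  The bound in Theorem~\ref{thm:A} equals
$2^{k-1}k!$, except that for $k=2,4,6,7,8,9,10$ it equals
\[
  6,\quad 576,\quad 51840,\quad 1451520,\quad 348364800,\quad
  696729600,\quad 4180377600 .
\]

\subsection*{Bounds in terms of the dimension}
For $n\ge4$ we define $b(n)$ by
\[
  b(3t+4)=b(3t+5)=2^t\,t!,\qquad b(3t+6)=2^{t+1}\,t!\qquad(t\ge0).
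\]
This function is non-decreasing.  It is the optimal constant in the
theorem of Baues and Klopsch in all but finitely many dimensions.

\begin{thmABC}\label{thm:B}
  There is a constant $n_0$ such that, for every $n\ge n_0$, the
  maximum of $|\cD(\Gamma,G)|$ over all standard pairs with
  $\dim G=n$ is equal to~$b(n)$.
\end{thmABC}

The proof works with $n_0=10^{200}$, a value which we have not tried
to lower.  Some threshold is necessary: Example~\ref{exm:eight} has
dimension $8$ and at least six deformation classes, whereas $b(8)=2$.
We do not determine the maximum for $6\le n<n_0$.  In this range it
is at least $b(n)$, and the following upper bound applies.

\begin{corABC}\label{cor:C}
  A standard pair with $\dim G=n\ge4$ satisfies
  $|\cD(\Gamma,G)|\le\frac12\mu(\lfloor n/2\rfloor-1)$.  The least
  dimension of a standard pair which is not rigid is~$6$.
\end{corABC}

\subsection*{Extension of automorphisms}
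Let $\iota(\Gamma,G)$ be the index in $\Aut(\Gamma)$ of the group of
automorphisms which extend to automorphisms of~$G$.  Distinct cosets
of this group give distinct deformation classes, so that
\begin{equation}\label{equ:index}
  \iota(\Gamma,G)\le|\cD(\Gamma,G)|.
\end{equation}
We obtain the sharp form of \cite[Corollary~B]{BaKl13}.

\begin{corABC}\label{cor:D}
  Theorems~\ref{thm:A} and~\ref{thm:B}, including the assertions of
  optimality, remain true with $\iota(\Gamma,G)$ in place of
  $|\cD(\Gamma,G)|$.
\end{corABC}

\noindent\textit{Organisation.}
Section~\ref{sec:examples} contains the examples.  In
Section~\ref{sec:hulls} we show that a deformation class is
determined by a set of roots, and that the sets which occur lie in
one orbit of a finite group $H\le\GL_k(\R)$.  In
Section~\ref{sec:Baker} we bound $|H|$ in terms of~$k$.  A bound for
$|H|$ cannot give Theorem~\ref{thm:B}, because $H$ may be a symmetric
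group of degree about~$n/2$.  In Section~\ref{sec:logs} we use
transcendence theory to show that large alternating subgroups
contribute few deformations.  Section~\ref{sec:perm} treats the
remaining part of $H$, and Section~\ref{sec:extremal} analyses the
configurations which come close to the bound.  The main results are
deduced in Section~\ref{sec:proofs}.  Two of the theorems we quote,
those of Collins and of Mar\'oti, depend on the classification of
finite simple groups.

\smallskip

\noindent\textit{Notation and terminology.}
A lattice $\Gamma$ is \emph{Zariski-dense} in $G$ if $\Ad(\Gamma)$
and $\Ad(G)$ have the same Zariski-closure.  Its Fitting subgroup is
$\Fitt(\Gamma)$.  We regard $\Qbar$ as a subfield of $\C$, and
$\cL=\{z\in\C\mid e^z\in\Qbar\}$ is the $\Q$-space of logarithms of
algebraic numbers.  A \emph{unit} is a unit of the ring of algebraic
integers, and $\cO_\K$ is the ring of integers of a number
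field~$\K$.  We write $B_t$ for the group of $t\times t$ signed
permutation matrices, of order $2^t\,t!$.  A permutation group on a
finite set is \emph{giant} if it contains the alternating group of
that set.  Results of \cite{BaKl13} are numbered as in the arXiv
version.

%%%%%

\section{Extremal examples}\label{sec:examples}

Let $G$ be simply connected and solvable, let $N=\Nil(G)$ have Lie
algebra $\mathfrak n$, and let $E$ be the vector group $G/N$.  The
composition factors of the $G$-module $\mathfrak n\otimes\C$ are
characters $e^\alpha$, where $\alpha\colon E\to\C$ is $\R$-linear.
The non-zero $\alpha$ which occur are the \emph{roots} of~$G$.  They
are permuted by $\Aut(G)$, and they are determined by their
restrictions to any lattice in~$E$.

\begin{dfn}
  Let $\Lambda\cong\Z^k$ and $V=\Hom(\Lambda,\R)$.  A finite set
  $\Psi\subseteq\Hom(\Lambda,\C)\setminus\{0\}$, stable under complex
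  conjugation, is an \emph{arithmetic root set} if
  \begin{enumerate}
  \item[(R1)] the map $\alpha\mapsto e^\alpha\in\Hom(\Lambda,\C^*)$ is
    injective on the group $\Z\Psi$;
  \item[(R2)] the characters in $\Omega=\{e^\alpha\mid\alpha\in\Psi\}$
    take units as values, and $\Omega$ is stable under
    $\Gal(\Qbar/\Q)$;
  \item[(R3)] the real parts of the elements of $\Psi$ span~$V$.
  \end{enumerate}
\end{dfn}

\begin{lem}\label{lem:construct}
  Let $\Psi$ be an arithmetic root set.  Let $\cM$ be a
  $\Z\Lambda$-module, free of finite rank over $\Z$, such that
  $\cM_\C$ is a direct sum of characters, the non-trivial ones forming
  the set~$\Omega$.  Then $\Gamma=\cM\rtimes\Lambda$ belongs to a
  standard pair $(\Gamma,G)$ with $G=\cM_\R\rtimes\Lambda_\R$ and
  $\Nil(G)=\cM_\R$.  If $W\le\GL(\Lambda)$ is induced by automorphisms
  of $\Gamma$, then $\iota(\Gamma,G)$ is at least the length of the
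  $W$-orbit of the set~$\Psi$.
\end{lem}

\begin{proof}
  For $\alpha\in\Psi\cup\{0\}$ let $\Lambda_\R$ act by $e^\alpha$ on
  the corresponding eigenspace in~$\cM_\C$.  This action preserves
  $\cM_\R$ and defines~$G$.  By (R3), no element outside $\cM_\R$ acts
  unipotently on~$\cM_\R$.  Hence $\cM_\R$ and $\cM$ are the maximal
  nilpotent normal subgroups of $G$ and~$\Gamma$.  The Zariski-closure
  of $\Ad(\Gamma)$ contains the unipotent group $\Ad(\cM_\R)$.  It
  also contains the diagonalisable group $\Ad(\Lambda_\R)$, since by
  (R1) a monomial in the eigenvalues which is trivial on $\Lambda$ is
  trivial on~$\Lambda_\R$.  Finally, $\Aut(\Gamma)$ acts on
  $\Lambda=\Gamma/\Fitt(\Gamma)$, and the automorphisms which extend
  to $G$ stabilise the set $\Psi$ of roots of~$G$.
\end{proof}

The examples destroy symmetries of $\Gamma$ by changing angles of
rotation by multiples of~$2\pi$.  This device is due to Auslander and
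Starkov; compare \cite[Example~2.3 and Proposition~6.2]{BaKl13}.

Let $u_1>1$, $u_2$, $u_3=\overline{u_2}$ be the zeros of $x^3-x-1$, so
that $u_1u_2u_3=1$.  The quotient $u_2/u_3$ is not a root of unity,
for otherwise a power of the unit $u_1$ would be rational.  It follows
that $u_1^{a_1}u_2^{a_2}u_3^{a_3}=1$ only if $a_1=a_2=a_3$.  We fix
logarithms $\ell_j$ of $u_j$ with $\ell_1\in\R$ and
$\ell_3=\overline{\ell_2}$.  Then $\ell_1+\ell_2+\ell_3=0$.

\begin{exm}\label{exm:k}
  For $k\ge1$ we construct a standard pair with $\dim G/N=k$ and
  $\iota(\Gamma,G)\ge\mu(k)/2$.

  Let $W\le\GL(\Lambda)$ have order $\mu(k)$.  Choose a finite
  $W$-invariant set $\Sigma$ of non-zero elements spanning
  $\Lambda^*=\Hom(\Lambda,\Z)$.  Let $\lambda\in\Lambda$ act on
  $\cM=\Z[u_1]^\Sigma$ by multiplying the coordinate $y\in\Sigma$ by
  $u_1^{y(\lambda)}$.  Letting $W$ permute the coordinates, we obtain
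  an action of $W$ on $\cM\rtimes\Lambda$.  For $P\in\End(\Lambda^*)$
  put
  \[
    \Psi_P=\{\ell_1y,\ \ \ell_2y+2\pi\ii Py,\ \ \ell_3y-2\pi\ii Py
    \mid y\in\Sigma\}.
  \]
  Conditions (R2) and (R3) are clear.  An element of $\Z\Psi_P$ has
  the form $\sum_j\ell_jy_j+2\pi\ii P(y_2-y_3)$ with
  $y_j\in\Lambda^*$.  If its exponential is trivial, then
  $y_1=y_2=y_3$ and the element is~$0$.  So (R1) holds.  The set
  $\Psi_P$ determines $P$, and $w\Psi_P=\Psi_{wPw^{-1}}$ for $w\in W$.
  We choose $P$ so that it commutes with no non-scalar element of
  $W$, and apply Lemma~\ref{lem:construct}.
\end{exm}

\begin{exm}\label{exm:n}
  For $n\ge4$ we construct a standard pair with $\dim G=n$ and
  $\iota(\Gamma,G)\ge b(n)$.

  We use one of the following fields $\K$ and groups of
  units~$\Lambda_0$.
  \begin{enumerate}
  \item[(a)] $\K=\Q(u_1)$ and $\Lambda_0=\langle u\rangle$, where
    $u=u_1$.
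  \item[(b)] $\K=\Q(\sqrt[4]2)$ and
    $\Lambda_0=\langle u,u'\rangle\cong\Z^2$, where
    \[
      u=(\sqrt[4]2+1)/(\sqrt[4]2-1),\qquad u'=(1+\sqrt2)^2.
    \]
    The automorphism $\tau\colon\sqrt[4]2\mapsto-\sqrt[4]2$ inverts
    $u$ and fixes~$u'$.
  \end{enumerate}
  In both cases $\Lambda_0$ is positive at the real places, and $\K$
  has a single pair $\chi,\overline\chi$ of non-real embeddings.
  Moreover, $\arg\chi(u)\notin\pi\Q$.  In case (b) this holds because
  $\chi(u)$ has modulus $1$ and infinite order; here also
  $\chi(u')>0$.

  Put $\varepsilon=(3+\sqrt5)/2$.  Let
  $\Lambda=\Z e_1\oplus\dots\oplus\Z e_t\oplus\Lambda_0$ act on
  $\cM=\Z[\varepsilon]^t\oplus\cO_\K$, where $e_j$ multiplies the
  $j$th summand by $\varepsilon$ and $\Lambda_0$ multiplies the last
  summand.  Define $\theta\in V$ by
  \[
    \theta(e_j)=2\pi j,\qquad\theta(u)=\arg\chi(u),\qquad
    \theta(u')=2\pi\quad\text{in case (b)}.
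  \]
  Let $\Psi$ consist of the real logarithms of the real characters in
  $\cM_\C$ and of $\log|\chi|\pm\ii\theta$.  Again (R2) and (R3) are
  clear.  An element of $\Z\Psi$ with trivial exponential has the form
  $\ii m\theta$ with $m\in\Z$, and evaluation at $u$ gives $m=0$.
  So (R1) holds.

  The group $W=B_t$ in case (a), or $W=B_t\times\langle\tau\rangle$ in
  case (b), acts on $\cM\rtimes\Lambda$ by permutations of the
  summands and field automorphisms.  If $w\in W$ stabilises $\Psi$,
  then $\theta\circ w=\pm\theta$.  The sign is $+$, because $w$ fixes
  $u$ in case (a) and $u'$ in case~(b).  As the numbers
  $\theta(\pm e_j)$ are distinct and $\theta(u)\ne0$, we get $w=1$.
  Lemma~\ref{lem:construct} now settles the dimensions $3t+4$ and
  $3t+6$.  For dimension $3t+5$ we add a trivial summand $\Z$ to $\cM$
  in case~(a).
\end{exm}

\begin{exm}\label{exm:eight}
  There is a standard pair with $\dim G=8$ and $\iota(\Gamma,G)\ge6$.

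  Let $\K=\Q(u_2,u_3)$, $\cM=\cO_\K$ and
  $\Lambda=\langle u_2,u_3\rangle\cong\Z^2$.  The group
  $W=\Gal(\K/\Q)\cong\Sym(3)$ acts on $\cM\rtimes\Lambda$, and it acts
  irreducibly on~$\Lambda_\R$.  Define $\ell,y\in\Hom(\Lambda,\C)$ by
  $\ell(u_j)=\ell_j$ and $y(u_2)=-y(u_3)=1$.  For $P\in\End(\Lambda)$
  put
  \[
    \Psi_P=\{\ell\circ\sigma+2\pi\ii\,y\circ\sigma\circ P\mid
    \sigma\in W\}.
  \]
  This set is stable under conjugation and satisfies (R2) and (R3).
  If a combination of its elements with coefficients $m_\sigma\in\Z$
  has trivial exponential, then $\sum m_\sigma\sigma=0$ in
  $\End(\Lambda)$; this gives (R1).  As before, $\Psi_P$ determines
  $P$, and $W$ acts on $P$ by conjugation.  No non-trivial element of
  $W$ is scalar, so a suitable $\Psi_P$ has an orbit of length~$6$.
\end{exm}

%%%%%

\section{Algebraic hulls and root sets}\label{sec:hulls}

For a character $\chi$ of $\Lambda$ we put
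$\rho_\chi=\log|\chi|\in V$.  For a set $\Omega'$ of characters,
$\ker\Omega'$ denotes the intersection of their kernels.

\begin{lem}\label{lem:kronecker}
  Let $\Omega'$ be a finite, Galois-stable set of characters of
  $\Lambda$ whose values are units.  Then the span of the $\rho_\chi$,
  $\chi\in\Omega'$, is the annihilator of $\ker\Omega'$ in~$V$.
\end{lem}

\begin{proof}
  A number field contains only finitely many integers whose conjugates
  are all bounded by a given constant.  Hence the map
  $(\rho_\chi)_\chi\colon\Lambda/\ker\Omega'\to\R^{\Omega'}$ has
  finite kernel and discrete image.  So the dimension of the span is
  the rank of $\Lambda/\ker\Omega'$.
\end{proof}

Let $\Psi$ be an arithmetic root set and $d=|\Psi|=|\Omega|$.  We
define $H$ to be the group of all elements of $\GL(V)$ which preserve
the multiset $(\rho_\chi)_{\chi\in\Omega}$.  It is finite by (R3), and
it acts on $V_\C=\Hom(\Lambda,\C)$.  A set $h\Psi$ with $h\in H$ is
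called \emph{admissible} if $\{e^\alpha\mid\alpha\in h\Psi\}=\Omega$.
For $K\le H$, let $\nu(K)$ be the largest number of admissible sets in
one $K$-orbit.  Thus $\nu(H)$ is the number of all admissible sets,
and
\begin{equation}\label{equ:nu}
  \nu(K)\le|K|,\qquad\nu(K)\le|K:K'|\,\nu(K')\quad\text{for }K'\le K.
\end{equation}

\begin{lem}\label{lem:basic}
  An arithmetic root set $\Psi$ has the following properties.
  \begin{enumerate}
  \item The group generated by $\Omega$ is torsion-free.  If
    $\Omega=\Omega^{-1}$, then $\Psi=-\Psi$.
  \item Real characters $\chi\in\Omega$ are positive, and the
    corresponding $\rho_\chi$ are the real elements of every
    admissible set.
  \item The product of the characters in a Galois orbit in $\Omega$ is
    trivial.
  \item If $\nu(H)>1$, then $\Omega$ contains a non-real character and
    $k\le d-2$.
  \end{enumerate}
\end{lem}

\begin{proof}
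  Part (1) follows from (R1).  The exponential map is a bijection from
  any admissible set to $\Omega$ and commutes with conjugation; this
  gives~(2).  The product in (3) takes rational units as values, so it
  is trivial by~(1).  If all characters are real, then $\nu(H)=1$
  by~(2).  Otherwise the $\rho_\chi$ take at most $d-1$ distinct
  values, and these are linearly dependent by~(3).  This proves~(4).
\end{proof}

\begin{pro}\label{pro:reduction}
  Let $(\Gamma,G)$ be a standard pair.  Then the image $\Lambda$ of
  $\Gamma$ in $E=G/N$ is a lattice, the roots of $G$ form an
  arithmetic root set $\Psi$ with $k+d\le\dim G$, and
  $|\cD(\Gamma,G)|\le\nu(H)$.
\end{pro}

\begin{proof}
  Let $\mathbf A=\mathbf U\rtimes\mathbf T$ be the algebraic hull of
  $G$.  This is a connected solvable algebraic group over $\R$ in
  which the torus $\mathbf T$ acts faithfully on the unipotent
  radical~$\mathbf U$.  Write $A$ and $U$ for the real points of
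  $\mathbf A$ and~$\mathbf U$.  We use the following facts
  from~\cite{BaKl13}.
  \begin{itemize}
  \item $G$ is a closed subgroup of $A$, the group $\Gamma$ is
    Zariski-dense in $\mathbf A$, and $[A,A]\subseteq N=G\cap U$
    (Propositions~3.3 and~3.9, Lemma~3.19, Section~5).
  \item For every lattice $\Gamma'$ in $G$, the group
    $\Fitt(\Gamma')=\Gamma'\cap N$ is a lattice in $N$, with
    Zariski-closure $N$ in $A$ (Corollary~5.4).  Hence the image of
    $\Gamma'$ in $E$ is a lattice.
  \item Every $\phi\in\mathcal X(\Gamma,G)$ extends to an automorphism
    $\Phi$ of $\mathbf A$ defined over $\R$ (Corollary~3.13).
  \end{itemize}
  By a \emph{weight} we mean a non-trivial algebraic character of
  $\mathbf A$ occurring in $\mathfrak n\otimes\C$.  The weights
  restrict on $G$ to the characters $e^\alpha$, $\alpha\in\Psi$.
  Their common kernel in $A$ is $U$, since the torus acts trivially
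  on~$U/N$.

  A monomial in the weights which is trivial on $\Gamma$ is trivial on
  $G$; this is (R1).  The group $\Gamma$ preserves the $\Z$-span of
  $\log(\Gamma\cap N)$, which is a lattice in $\mathfrak n$ by
  \cite[Theorem~2.12]{Ra72}; this gives (R2).  From $G\cap U=N$ we get
  $\ker\Omega=0$, so that Lemma~\ref{lem:kronecker} yields (R3).
  Clearly $d\le\dim N$.

  Let $\phi\in\mathcal X(\Gamma,G)$.  It maps $\Gamma\cap N$ onto
  $\phi(\Gamma)\cap N$.  Hence it induces a map $\Lambda\to E$ which
  extends to some $g_\phi\in\GL(E)$.  Moreover $\Phi(N)=N$, so that
  $\Phi$ permutes the weights.  Therefore the exponential map takes
  $\Psi_\phi=\{\alpha\circ g_\phi\mid\alpha\in\Psi\}$ bijectively
  onto~$\Omega$.  Comparing real parts, we see that the transpose of
  $g_\phi$ lies in~$H$.  So $\Psi_\phi$ is admissible.

  It remains to show that $\Psi_\phi$ determines the class of~$\phi$.
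  Consider the continuous homomorphism
  \[
    f_\phi=\Phi^{-1}\circ g_\phi\colon E\to A/N .
  \]
  Its image is $\Phi^{-1}(G)/N$, and on $\Lambda$ it is the inclusion.
  For a weight $\omega$ we have $\omega\circ f_\phi=e^\beta$ with
  $\beta\in\Psi_\phi$, and $\beta$ is the unique element of
  $\Psi_\phi$ whose exponential agrees with $\omega$ on~$\Lambda$.
  Now suppose that $\Psi_\phi=\Psi_{\phi'}$.  Then the quotient of
  $f_\phi$ and $f_{\phi'}$, formed in the abelian group $A/N$, is
  killed by all weights.  It thus defines a homomorphism from the
  compact group $E/\Lambda$ to the vector group $U/N$, and must be
  trivial.  Hence $\Phi'\Phi^{-1}$ restricts to an automorphism of
  $G$, which takes $\phi$ to~$\phi'$.
\end{proof}

From now on $\Psi$ is an arbitrary arithmetic root set with $k\ge1$.

%%%%%

\section{The group $H$ and Baker's theorem}\label{sec:Baker}

We need a bound for finite real linear groups with rational character
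which need not be realisable over~$\Q$.  As in R\'emond's
treatment~\cite{Re20} of rational groups, the main tool is the work
of Collins.  By \cite[Theorem~A]{Co08}, the centre of a finite
primitive subgroup of $\GL_e(\C)$ has index at most $p(e)$, where
$p(1)=1$ and $p(e)=(e+1)!$ for $e\ge2$, with the following exceptions:
\begin{gather*}
  p(2)=60,\quad p(3)=360,\quad p(4)=p(5)=25920,\quad p(6)=6531840,\\
  p(7)=1451520,\quad p(8)=348364800,\quad p(9)=4199040,\\
  p(12)=448345497600.
\end{gather*}
Direct and wreath products show that $\mu(k)\mu(k')\le\mu(k+k')$ and
$\mu(k)^jj!\le\mu(jk)$.  Weyl groups, extended by $-1$, give
$\mu(k)\ge2^kk!$ and
\[
  \mu(2)\ge12,\quad\mu(4)\ge1152,\quad\mu(6)\ge4p(4),\quad
  \mu(8)\ge2p(8).
\]
For an irreducible complex character $\xi$ of a finite group put
\[
  k(\xi)=m(\xi)\,\xi(1)\,[\Q(\xi):\Q],
\]
where $m(\xi)=2$ if $\xi$ is symplectic and $m(\xi)=1$ otherwise.

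\begin{lem}\label{lem:order}
  If $\xi$ is a faithful irreducible character of a finite group $W$,
  then $|W|\le\mu(k(\xi))$.
\end{lem}

\begin{proof}
  We use induction on $\xi(1)$ and put $\K=\Q(\xi)$.  Suppose that
  $\xi$ is induced from a $\K$-valued character $\xi_0$ of a subgroup
  $W_0$ of index $j>1$.  Then $\Q(\xi_0)=\K$.  An invariant bilinear
  form induces one of the same symmetry, so $k(\xi)=j\,k(\xi_0)$.  As
  $W$ embeds into $(W_0/\ker\xi_0)\wr\Sym(j)$, the claim follows.

  So assume that $\xi$ is not induced in this way.  Then, for every
  normal subgroup $W_1$, the constituents of $\xi|_{W_1}$ are Galois
  conjugate.  Indeed, the primitive central idempotents of $\K W_1$
  cut the module into summands which $W$ permutes transitively, and
  each summand affords a $\K$-valued character of its stabiliser.

  Write $\xi$ as induced from a primitive character $\xi_0$, of degree
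  $e$, of a subgroup $W_0$ of index $j\ge1$.  Let $W_1$ be the core
  of~$W_0$.  The constituents of $\xi|_{W_1}$ all have the same
  kernel, so $\xi_0$ is faithful on~$W_1$.  The elements of $W_1$
  which are scalar in $\xi_0$ form a cyclic group, of order $z$ say,
  and $|W_1|\le z\,p(e)$.  Put $l=j\,[\K:\Q]$.  The sum of the Galois
  conjugates of $\xi$ has degree $le$ and contains each faithful
  linear character of this cyclic group at least $e$ times.  With
  Euler's function $\varphi$, we obtain
  \[
    |W|\le l!\,z\,p(e),\qquad\varphi(z)\le l,\qquad k(\xi)=m(\xi)\,le.
  \]
  If $l\ge3$, then $z\le2^l$ and $p(e)\le(3e)!/3!\le(le)!/l!$, whence
  $|W|\le\mu(le)$.  If $l=2$, or if $l=1$ and $m(\xi)=2$, then
  $|W|\le12\,p(e)\le\mu(2e)$; for $e\ge3$ use $p(e)\le(2e)!$.

  There remains the case that $W$ is a subgroup of $\mathrm O(e)$,
  primitive over $\C$, with rational character, and $k(\xi)=e$.  By
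  the Brauer--Speiser theorem the Schur index of $\xi$ is at most $2$,
  and it divides $e$; see \cite[Chapter~10]{Is76}.  So for odd $e$ the
  group is realisable over~$\Q$.  The case $e=2$ does not occur, and
  for even $e\ge8$ we have $|W|\le2p(e)\le\mu(e)$.

  Let $e\in\{4,6\}$.  We may assume $-1\in W$, and we put
  $W^+=W\cap\SO(e)$.  Abelian normal subgroups of $W$ are scalar.
  Hence, if $W^+$ has an abelian normal subgroup of index $i$, then
  $|W|\le4i^2$.

  Suppose that $e=6$.  Since $W$ is primitive, $W^+$ is irreducible on
  $\C^6=\bigwedge^2\C^4$.  Its preimage in
  $\mathrm{Spin}(6)=\mathrm{SU}(4)$ is therefore irreducible and does
  not permute two complementary planes, so it is primitive or
  monomial.  Accordingly $|W|\le4p(4)$ or $|W|\le4\cdot24^2$.

  Suppose that $e=4$.  A finite subgroup of $\GL_4(\C)$ with rational
  traces has order dividing $5760=5\cdot1152$, by Schur's theorem
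  \cite[Theorem~2]{GuLo06}.  So we may assume that $5$ divides~$|W|$.
  Consider $\overline W=W^+/\{\pm1\}\le\SO(3)\times\SO(3)$.  No
  element of order $5$ of $\overline W$ lies in one of the factors,
  because its lifts would have irrational trace.  Hence both
  projections have order divisible by $5$, and they are cyclic,
  dihedral or icosahedral.  If neither is icosahedral, we can take
  $i\le4$.  If the first is icosahedral, then by simplicity
  $\overline W$ meets the first factor trivially.  Then $\overline W$
  is a non-solvable subgroup of $\SO(3)$ and $|W|\le240$.  The other
  case is symmetric.
\end{proof}

\begin{pro}\label{pro:k}
  We have $\nu(H)\le\mu(k)/2$.
\end{pro}

\begin{proof}
  Let $W=\{\pm1\}H$.  If $\Psi=-\Psi$, the $W$-orbit of $\Psi$ has
  length at most $|W|/2$.  Otherwise $\Omega\ne\Omega^{-1}$ by
  Lemma~\ref{lem:basic}, so that $w\Psi$ and $-w\Psi$ are never both
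  admissible.  In either case $\nu(H)\le|W|/2$.

  We now use Baker's theorem in the manner of the argument of Ax and
  Brumer on units~\cite{Br67}.  It states that $\Q$-linearly
  independent elements of $\cL$ are linearly independent over $\Qbar$;
  see \cite[Theorem~2.1]{Ba75}.  The $\Q$-span $Y$ of the $\rho_\chi$,
  $\chi\in\Omega$, is a $\Q W$-module contained in
  $\Hom(\Lambda,\cL)$.  Hence the $W$-equivariant map
  $Y\otimes_\Q\Qbar\to V_\C$ is injective.  Its image spans $V_\C$
  over~$\C$.  Thus a central idempotent of $\Qbar W$ annihilates
  $V_\C$ if and only if it annihilates $Y\otimes\Qbar$.  It follows
  that the set of irreducible constituents of $V_\C$ is stable under
  Galois conjugation.

  Let $\xi_1,\dots,\xi_s$ represent its Galois orbits.  Symplectic
  characters have even multiplicity in a real representation, so
  $\sum k(\xi_j)\le k$.  By Lemma~\ref{lem:order},
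  $|W|\le\prod|W/\ker\xi_j|\le\prod\mu(k(\xi_j))\le\mu(k)$.
\end{proof}

%%%%%

\section{Logarithms of units and alternating subgroups}
\label{sec:logs}

In Sections~\ref{sec:logs}--\ref{sec:extremal} we fix an integer
\[
  n\ge\max\{k+d,\,10^{200}\},\qquad\text{and put}\quad R=n^{3/5}.
\]
Numerical inequalities which hold for all such $n$ are used without
comment.  For $a\in\R^\Omega$ we write
$\rho(a)=\sum_\chi a_\chi\rho_\chi$, and we call $a$ a
\emph{relation} if $\rho(a)=0$.  For $\Delta\subseteq\Omega$ we regard
$\R^\Delta$ as a subspace of~$\R^\Omega$.  For a Galois orbit
$O\subseteq\Omega$ we put
\[
  \Lambda_O=\ker(\Omega\setminus O),\qquad
  \rho_O(a)=\rho(a)|_{\Lambda_O}.
\]

\subsection{Two dimension estimates}
The first estimate is a known consequence of Waldschmidt's
work~\cite{Wa81}, going back to Emsalem.  We recall how it is derived.

\begin{lem}\label{lem:wald}
  Let $Z\subseteq\C^q$ be a complex subspace with $Z\cap\Q^q=0$.  Then
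  $\dim_\Q(Z\cap\cL^q)\le q(q-1)$.
\end{lem}

\begin{proof}
  The Waldschmidt--Masser theorem, as stated in
  \cite[Theorem~1.6]{Da23}, says the following.  If a $q\times l$
  matrix over $\cL$ has rank less than $ql/(q+l)$, then after
  multiplication on both sides by invertible rational matrices it has
  a $q'\times l'$ block of zeros with $q'/q+l'/l>1$.

  Suppose that $Z\cap\cL^q$ contains $l>q(q-1)$ vectors independent
  over~$\Q$.  They are the columns of a matrix of rank at most
  $q-1<ql/(q+l)$.  In the resulting block $0<q'<q$, since the columns
  remain independent.  Induction on $q$ gives
  $l'\le(q-q')(q-q'-1)$.  This contradicts
  $l'>l(q-q')/q>(q-1)(q-q')$.
\end{proof}

The second estimate uses an argument of Flanders~\cite{Fl62} on spaces
of matrices of bounded rank.

\begin{lem}\label{lem:flanders}
  Let a finite group $\mathfrak G$ act transitively on a set $O$, and
  let $\varnothing\ne\Delta\subseteq O$.  Let $X\subseteq\Q^O$ be a
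  subspace such that, for each $a\in X$, the restrictions
  $(\sigma a)|_\Delta$, $\sigma\in\mathfrak G$, span a space of
  dimension at most~$m$.  Then $\dim X\le2m\,|O|/|\Delta|$.
\end{lem}

\begin{proof}
  Put $\mathcal A=\Q\mathfrak G$ and let $a\in X$.  The matrix of the
  orthogonal projection onto $\mathcal Aa$ has constant diagonal
  $\dim(\mathcal Aa)/|O|$.  Its principal submatrix on $\Delta$ has
  rank at most $m$ and eigenvalues in $[0,1]$.  Taking the trace, we
  find $\dim\mathcal Aa\le m|O|/|\Delta|$.

  Embed $\Q^O$ into $\mathcal A$ as a left ideal, and choose $a\in X$
  with $\dim\mathcal Aa$ maximal.  If $a'\in X$ and $x\in\mathcal A$
  with $xa=0$, then $xa'\in\mathcal Aa$.  For otherwise
  $\mathcal A(a+sa')$, which contains $xa'$, would have larger
  dimension for small rational $s\ne0$.  As $\mathcal A$ is
  semisimple, there is an idempotent $f\in a\mathcal A$ with $fa=a$.
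  Then $a'=fa'+(1-f)a'\in a\mathcal A+\mathcal Aa$.  Finally,
  $\dim a\mathcal A=\dim\mathcal Aa$, as one sees in the product of
  matrix algebras $\C\mathfrak G$.
\end{proof}

\subsection{A counting result}

\begin{pro}\label{pro:count}
  Let $O$ be a Galois orbit, $\Delta\subseteq O$ a non-empty set of
  real characters, and $Y\subseteq\Q^O$ a Galois submodule.  Suppose
  that the vectors $a|_\Delta$, for $a\in Y_\R$ with $\rho_O(a)=0$,
  form a space of dimension at most~$s$.  Let
  $M\subseteq Y_\R\cap\R^\Delta$ be a finite-dimensional $\Q$-subspace
  with $\rho_O(M)\subseteq\Hom(\Lambda_O,2\pi\Q)$, and let
  $F\subseteq\R$ with $|F|\le n$.  Then every coset of $M$ in
  $\R^\Delta$ contains at most $R^{\dim_\Q M}\,n^D$ points of
  $F^\Delta$, where
  \[
    D=2\,\bigl(4|F|^2R^{-2}+s\bigr)\,|O|/|\Delta|.
  \]
\end{pro}

\begin{proof}
  By a \emph{line} we mean a set $v+\gamma\Q\subseteq\R$ with
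  $\gamma\ne0$.  It is \emph{rich} if it contains more than $R$ points
  of~$F$.  Two lines share at most one point, so any $j$ rich lines
  with $j\le R$ cover at least $jR/2$ points of~$F$.  Since
  $2|F|/R<\lfloor R\rfloor$, there are at most $2|F|/R$ rich lines.

  We argue by induction on $\dim M$, the case $M=0$ being trivial.
  Fix a coset $a+M$.  For $\psi\in\Delta$ let $M_\psi\subseteq\R$ be
  the image of $M$ under the coordinate~$\psi$.  Prescribing this
  coordinate leaves a coset of a subspace of codimension
  $\dim M_\psi$ in~$M$.  If $\dim M_\psi\ge2$, there are at most
  $n\le R^2$ values to prescribe, and induction applies.  It also
  applies if $a_\psi+M_\psi$ is a line which is not rich.

  So we may assume that every non-zero $M_\psi$ is the direction of a
  rich line.  The sum of the $M_\psi$ then has a $\Q$-basis
  $\gamma_1,\dots,\gamma_q$ with $1\le q\le2|F|/R$.  We choose the
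  basis so that the first coordinate is non-zero on each
  non-zero~$M_\psi$.  Write $y\in M$ as $y=\sum_j\gamma_jy_j$ with
  $y_j\in\Q^\Delta$.  Then $y_j\in Y$, because $Y$ is defined by
  rational equations, and the map $y\mapsto y_1$ is injective on~$M$.

  Fix $y\in M$.  The kernel of $\rho_O(y)$ has corank at most $1$
  in~$\Lambda_O$.  For $\lambda$ in this kernel, the vector
  $(\rho(y_j)(\lambda))_j\in\cL^q$ lies in the hyperplane
  $\sum\gamma_jz_j=0$.  By Lemma~\ref{lem:wald}, $\rho_O(y_1)$
  therefore vanishes on a subgroup $\Lambda'\le\Lambda_O$ of corank at
  most $q(q-1)+1\le q^2$.  After scaling we may suppose that $y_1$ is
  integral.  The character $\prod_{\psi\in\Delta}\psi^{y_1(\psi)}$ is
  positive, and hence trivial on~$\Lambda'$.  So are all its Galois
  conjugates.  Thus the forms $\rho_O(\sigma y_1)$ span a real space
  of dimension at most $q^2$, and the vectors $(\sigma y_1)|_\Delta$
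  span a space of dimension at most $q^2+s$.

  Lemma~\ref{lem:flanders}, applied to $X=\{y_1\mid y\in M\}$, gives
  $\dim M\le D$.  The points of $a+M$ are distinguished by a set of at
  most $\dim M$ coordinates, so at most $n^D$ of them lie
  in~$F^\Delta$.
\end{proof}

\subsection{Subgroups generated by $3$-cycles}
We number the characters in each fibre of the map $\Omega\to V$,
$\chi\mapsto\rho_\chi$, and let $h\in H$ send the $j$th character over
$v$ to the $j$th character over~$hv$.  In this way $H$ becomes a
subgroup of $\Sym(\Omega)$, the map $\rho$ is equivariant, and $h$
moves $\chi$ if and only if it moves~$\rho_\chi$.  For $K\le H$ let
$\supp K$ be the set of characters moved by $K$, and put
\[
  c(K)=|\supp K|+\dim V/V^K\le n .
\]

\begin{pro}\label{pro:threecycles}
  Every $K\le H$ has a normal subgroup $K_1$ which contains no
  $3$-cycle and satisfies
  \[
    \nu(K)\le n^{0.32\,(c(K)-c(K_1))}\,|K_1| .
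  \]
\end{pro}

\begin{proof}
  The $3$-cycles in $K$ generate a group $\prod_i\Alt(\Delta_i)$.  The
  sets $\Delta_i$, which we call \emph{cells}, are disjoint, have
  sizes $m_i\ge3$, and are permuted by~$K$.  Let $K_1$ be the
  pointwise stabiliser of their union.  It is normal in $K$ and
  contains no $3$-cycle.

  \emph{Step 1: the cells.}  An element which moves a fibre of size at
  least $2$ moves at least four characters.  Hence a character in a
  cell is alone in its fibre; in particular, it is real.

  We claim that every relation is constant on each cell.  The
  relations form a $K$-submodule of $\R^\Omega$, and the space $Z_i$
  of vectors in $\R^{\Delta_i}$ with sum $0$ is an irreducible real
  $\Alt(\Delta_i)$-module.  If a relation $a$ is not constant on
  $\Delta_i$, then $0\ne a-ha\in Z_i$ for some $h\in\Alt(\Delta_i)$.
  So $\rho(Z_i)=0$, which is impossible as the $\rho_\psi$,
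  $\psi\in\Delta_i$, are distinct.

  By the claim and Lemma~\ref{lem:basic}(3), each cell lies in one
  Galois orbit.  Moreover, $\rho$ is injective on $\bigoplus Z_i$.  As
  $K_1$ fixes $V^K\oplus\bigoplus\rho(Z_i)$, we obtain
  \begin{equation}\label{equ:cost}
    c(K)-c(K_1)\ge\sum\nolimits_i(2m_i-1).
  \end{equation}

  \emph{Step 2: the large cells.}  Call $\Delta_i$ \emph{large} if
  $m_i>R$, and let $L$ be the product of the groups $\Alt(\Delta_i)$
  over the large cells.  We show that
  \begin{equation}\label{equ:L}
    \nu(L)\le\prod\nolimits_{m_i>R}n^{0.61\,m_i}.
  \end{equation}
  Fix an admissible set $\Psi'$, and let $S$ be the set of $h\in L$
  for which $h\Psi'$ is admissible.  For a Galois orbit $O$ let $Z_O$
  be the sum of the $Z_i$ over the large cells in~$O$.  Then
  $V=V^L\oplus\bigoplus_O\rho(Z_O)$.  For non-real $\alpha\in\Psi'$
  write
  \[
    \operatorname{Im}\alpha=v^\alpha+\sum\nolimits_O\rho(a_O^\alpha),
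    \qquad v^\alpha\in V^L,\quad a^\alpha_O\in Z_O .
  \]
  The group $L$ permutes the real elements of $\Psi'$ and fixes the
  real parts of the others.  Thus $h\Psi'$ is determined by the
  families $(ha^\alpha_O)_\alpha$.  Fix an orbit $O$ containing a
  large cell, and let $\Delta$ be the union of the large cells in~$O$.
  It suffices to show that $(ha^\alpha_O)_\alpha$ takes at most
  $n^{0.61|\Delta|}$ values for $h\in S$.

  Choose a set $\Theta$ of at most $|\Delta|$ non-real roots $\alpha$
  whose vectors $a^\alpha_O$ separate the same pairs of points of
  $\Delta$ as the whole family does.  Then choose a rational
  combination $a$ of the $a_O^\alpha$, $\alpha\in\Theta$, which still
  separates these pairs.  The stabiliser of $a$ in $L$ fixes every
  $a^\alpha_O$, so it is enough to count the vectors $ha$, $h\in S$.

  Two characters $\chi,\chi'\in O$ of equal modulus are equal or
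  complex conjugate.  Indeed, otherwise we apply to
  $\chi\overline\chi=\chi'\overline{\chi'}$ a Galois automorphism
  which takes $\chi$ into a large cell.  This gives a relation with at
  most four non-zero entries, one of them in that cell, contrary to
  Step~1.  Now for $h\in S$ and $\alpha\in\Theta$ the character
  $e^{h\alpha}$ lies in $\Omega$ and has the same modulus
  as~$e^\alpha$.  Characters outside $O$ are trivial on $\Lambda_O$,
  so there are at most three possibilities for
  $e^{h\alpha}|_{\Lambda_O}$.  We split $S$ into at most
  $3^{|\Delta|}$ classes according to these restrictions.  For $h,h'$
  in one class and $\alpha\in\Theta$, the form
  \[
    \ii\,\rho_O(ha^\alpha_O-h'a^\alpha_O)
    =(h\alpha-h'\alpha)|_{\Lambda_O}
  \]
  has values in $2\pi\ii\Z$.  Hence $ha-h'a$ lies in
  \[
    M=\{y\in Z_O\mid\rho_O(y)\in\Hom(\Lambda_O,2\pi\Q)\}.
  \]

  By Lemma~\ref{lem:kronecker}, a vector $y\in\R^O$ with $\rho_O(y)=0$
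  extends to a relation, and so it is constant on cells.  Thus
  $\rho_O$ is injective on~$Z_O$.  Since $\Q$-independent elements of
  $\Hom(\Lambda_O,2\pi\Q)$ are $\R$-independent, we get
  $\dim_\Q M\le|\Delta|$.  Furthermore, Proposition~\ref{pro:count}
  applies with $Y=\Q^O$, $s=|\Delta|/R$, and $F$ the set of entries
  of~$a$.  Here
  \[
    D\le8|\Delta|\,n/R^2+2n/R\le10\,n^{-1/5}|\Delta| .
  \]
  So there are at most $(3R)^{|\Delta|}n^D\le n^{0.61|\Delta|}$
  vectors $ha$.  This proves~\eqref{equ:L}.

  \emph{Step 3: conclusion.}  The restriction to $\Delta_i$ of an
  element of $K$ can be chosen in at most $n\,(m_i-1)!$ ways.  By
  \eqref{equ:nu} and \eqref{equ:L},
  \[
    \nu(K)\le|K:L|\,\nu(L)\le|K_1|
    \prod_{m_i\le R}nR^{m_i-2}\prod_{m_i>R}n^{1+0.61\,m_i}.
  \]
  The factor belonging to $\Delta_i$ is at most $n^{0.32(2m_i-1)}$,
  and \eqref{equ:cost} completes the proof.
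\end{proof}

%%%%%

\section{Subgroups without $3$-cycles}\label{sec:perm}

The first lemma rests on a classical argument of Bochert; compare
\cite[Theorem~3.3B]{DiMo96}.

\begin{lem}\label{lem:bochert}
  If $K\le H$ contains no $3$-cycle and all its orbits on $\Omega$
  have length at most $B$, then $|K|\le B^{c(K)/3}$.
\end{lem}

\begin{proof}
  Let $X\subseteq\supp K$ be a set of least size with trivial
  pointwise stabiliser.  Then $|K|\le B^{|X|}$.  Passing to the
  stabiliser of a moved character enlarges the fixed space in $V$,
  whence $|X|\le\dim V/V^K$.  It remains to show that
  $2|X|\le|\supp K|$.  If not, some $g\ne1$ in $K$ fixes the
  complement of $X$ pointwise.  Let $g$ move $\chi\in X$.  By
  minimality some $h\ne1$ fixes $X\setminus\{\chi\}$ pointwise, and
  $h$ moves~$\chi$.  The supports of $g$ and $h$ meet in one point, so
  $[g,h]$ is a $3$-cycle, a contradiction.
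\end{proof}

\begin{lem}\label{lem:drop}
  Let $\Xi$ be an orbit of $K\le H$, with a system of $t$ blocks of
  size $a\ge1$ on which $K$ acts as a giant.  The pointwise stabiliser
  $K'$ of $\Xi$ satisfies $|K:K'|\le a!^t\,t!$ and
  $\dim V^{K'}\ge\dim V^K+t-a-3$.  In particular,
  \[
    c(K)-c(K')\ge(a+1)t-a-3 .
  \]
\end{lem}

\begin{proof}
  Only the dimension estimate needs proof.  Let $0\le j\le t-a-4$, and
  let $K^{(j)}$ be the pointwise stabiliser of the first $j$ blocks.
  It is normal in the group stabilising each of these blocks, and the
  quotient embeds into $\Sym(a)^j$.  The simple group $\Alt(t-j)$ is
  not a section of $\Sym(a)^j$.  Hence $K^{(j)}$ is still a giant on
  the other blocks.  It moves the next block, and therefore
  $V^{K^{(j+1)}}$ is strictly larger than $V^{K^{(j)}}$.
\end{proof}

We call an orbit \emph{dominant} if it has a system of $t>n/4$ blocks
of size $2$ on which the group acts as a giant.

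\begin{pro}\label{pro:dichotomy}
  Let $K\le H$ contain no $3$-cycle and have no dominant orbit.  Then
  $|K|\le\exp(12\,n^{0.95})\,(n/5)^{c(K)/3}$.
\end{pro}

\begin{proof}
  We first observe that
  \begin{equation}\label{equ:normal}
    \text{a dominant orbit of a normal subgroup is dominant for the
      group.}
  \end{equation}
  Indeed, such an orbit contains more than half of $\Omega$, so it is
  preserved by the normaliser.  So are the blocks, because the block
  of a point is the set of points of the orbit fixed by its
  stabiliser.  Thus our hypotheses pass to normal subgroups.

  Let $\Xi$ be a longest orbit of $K$, and suppose that $|\Xi|>n/5$.
  We construct a normal subgroup $K'$ whose orbits in $\Xi$ have
  length at most $|\Xi|/2$ and which satisfies
  \begin{equation}\label{equ:step}
    |K:K'|\le\exp(n^{0.95})\,(n/5)^{\delta/3},\qquad
    \text{where }\delta=c(K)-c(K').
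  \end{equation}
  Choose a system of $t\ge2$ blocks of size $a\ge1$ in $\Xi$ on which
  $K$ acts primitively.  By Mar\'oti \cite[Corollary~1.1]{Mar02}, a
  primitive group of degree $t$ which is not a giant has order less
  than $50\,t^{\sqrt t}$.  So, if the action is not giant or if
  $t\le n^{0.9}$, we can take its kernel for~$K'$.  Otherwise
  $a<n^{0.1}$, and we take $K'$ as in Lemma~\ref{lem:drop}.  There are
  three cases.

  If $a\ge3$, then $\delta\ge(a+1)(t-2)$ and
  \[
    |K:K'|\le n^{(0.1a+1)t}\le n^{0.325(a+1)t}\le(n/5)^{\delta/3}.
  \]

  If $a=2$, then $t\le n/4$ and $\delta\ge3t-5$.  Here
  $2^t\,t!\le n(2t/e)^t\le n(n/5)^t$, and \eqref{equ:step} follows.

  Let $a=1$.  Suppose that, for every other orbit $\Xi'$, the
  pointwise stabiliser of $\Xi'$ acts non-trivially on~$\Xi$.  Then
  each of these normal subgroups is a giant on~$\Xi$.  Taking
  commutators, we see that their intersection is a giant on $\Xi$, so
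  $K$ contains a $3$-cycle.  This being excluded, the group induced on
  $\Xi$ is a quotient of the group induced on some other
  orbit~$\Xi'$.  As $|\Xi'|\le t$, this forces $|\Xi'|=t$, and the two
  actions have the same kernel.  Hence $\delta\ge2t+(t-4)$.  In
  particular $3t-4\le n$, so $t!\le n(t/e)^t\le n(n/5)^t$, and again
  \eqref{equ:step} follows.

  We repeat the construction until all orbits have length at most
  $n/5$, and then apply Lemma~\ref{lem:bochert}.  Any two of the sets
  $\Xi$ which occur are disjoint, or one is contained in the other and
  has at most half its size.  As their sizes lie between $n/5$ and
  $n$, there are at most $12$ steps.
\end{proof}

%%%%%

\section{Description of nearly extremal root sets}\label{sec:extremal}

\begin{pro}\label{pro:n}
  We have $\nu(H)\le b(n)$.
\end{pro}

The proof occupies this section.  We assume throughout that
$\nu(H)>b(n)$.

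\subsection{The dominant orbit}
Stirling's formula gives $b(n)\ge(0.24\,n)^{n/3}$.  If $H$ had no
dominant orbit, then \eqref{equ:normal} and
Propositions~\ref{pro:threecycles} and~\ref{pro:dichotomy} would yield
$\nu(H)\le\exp(12n^{0.95})(n/5)^{n/3}<b(n)$.  So $H$ has a dominant
orbit $\Xi$, with blocks $\{\psi_j,\psi_j'\}$ for $1\le j\le t$.  Put
\[
  r=n-3t<n/4,\qquad\Omega'=\Omega\setminus\Xi,\qquad d'=|\Omega'| .
\]

\begin{lem}\label{lem:r}
  We have $-5\le r\le6$ and $d'\le11$.
\end{lem}

\begin{proof}
  Let $K$ be the pointwise stabiliser of $\Xi$ in~$H$.
  Lemma~\ref{lem:drop} gives $0\le c(K)\le r+5$.  It also gives
  $k\ge t-5$, whence $d'\le r+5$.  The orbits of $K$ have length at
  most $n/3$, so Proposition~\ref{pro:threecycles} and
  Lemma~\ref{lem:bochert} show that $\nu(K)\le(n/3)^{(r+5)/3}$.
  Trivially, $\nu(K)\le(r+5)!$.

  Suppose that $r\ge7$.  Since $\lfloor(n-4)/3\rfloor\ge t+(r-6)/3$
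  and $2t>n/2$, we have $b(n)\ge2^t\,t!\,(n/2)^{(r-6)/3}$.  From
  $\nu(H)\le2^t\,t!\,\nu(K)$ we deduce
  \[
    (n/2)^{(r-6)/3}<\min\{(n/3)^{(r+5)/3},\ (r+5)^{r+5}\}.
  \]
  The first bound implies $r+5<28\log n$.  As $(r-6)/3\ge(r+5)/36$,
  the second implies $r+5>(n/2)^{1/36}$.  These are incompatible.
\end{proof}

\begin{lem}\label{lem:structure}
  The characters $\psi_j$ are real and $\psi_j'=\psi_j^{-1}$.  Put
  $x_j=\log\psi_j$, and let $V'$ be the span of the $\rho_\chi$,
  $\chi\in\Omega'$.  Then
  \[
    V=\R x_1\oplus\dots\oplus\R x_t\oplus V'\qquad\text{and}\qquad
    H\le B_t\times H',
  \]
  where $H'\le\GL(V')$ is the stabiliser of the multiset
  $(\rho_\chi)_{\chi\in\Omega'}$.
\end{lem}

\begin{proof}
  Each character in $\Xi$ is alone in its fibre, since otherwise there
  would be a second orbit of length~$2t$.  Hence it is real.  Write
  $\log\psi_j=z_j+x_j$ and $\log\psi'_j=z_j-x_j$; we shall see that
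  $z_j=0$.

  Let $C\le H$ consist of the elements which stabilise every block and
  fix $\Omega'$ pointwise.  Its index is at most $11!\,t!$, while
  $|H|>b(3t-5)=2^{t-3}(t-3)!$.  So $C$ is an $\Alt(t)$-invariant
  subspace of $\mathbb F_2^t$ with more than two elements.  Adding to
  a non-constant vector its image under a suitable $3$-cycle produces
  a vector of weight~$2$.  Thus $C$ contains all vectors of even
  weight.  The $x_j$ are therefore eigenvectors for distinct
  non-trivial characters of $C$, and
  \[
    V=\R x_1\oplus\dots\oplus\R x_t\oplus V^C .
  \]
  Here $V^C$ is spanned by $V'$ and the $z_j$, and
  $\dim V^C=k-t\le r\le6$.  By primitivity the $z_j$ are all equal or
  all distinct.  In the second case an element stabilising six
  suitable blocks would stabilise all blocks, which is absurd.  So
  $\zeta=\psi_j\psi_j'$ does not depend on~$j$.

  Let $\sigma$ be a Galois automorphism.  As $d'\le11$, it maps two
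  different blocks into~$\Xi$.  The two image pairs are disjoint and
  have the same product $\sigma\zeta$.  By the independence of the
  $x_j$ they must be blocks, so $\sigma\zeta=\zeta$.  The values of
  $\zeta$ are thus positive rational units.  Hence $\zeta=1$, and the
  lemma follows.
\end{proof}

\subsection{The remaining characters}
Put $k'=\dim V'$.  Then $k'+d'=k+d-3t\le r\le6$, and
\begin{equation}\label{equ:assume}
  \nu(H)>b(3t+k'+d').
\end{equation}
By Lemma~\ref{lem:basic}, the set $\Omega'$ contains a pair of
non-real characters, and $\sum_{\chi\in\Omega'}\rho_\chi=0$.  Hence
$k'\le d'-2$.  We go through the possibilities.

\smallskip

\emph{Case $k'=2$.}  Then $d'=4$, and the multiset defining $H'$ has
the form $(z,z,x,y)$ with $x+y+2z=0$ and $x,y$ independent.  So
$|H'|\le2$ and $\nu(H)\le2^{t+1}t!=b(3t+6)$, contrary
to~\eqref{equ:assume}.

\smallskip

\emph{Case $k'=1$.}  Then $H'\le\{\pm1\}$, which excludes $d'=5$ as
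before.  For $d'\in\{3,4\}$ it suffices to show that
$\nu(H)\le2^t\,t!$.  If $\Omega=\Omega^{-1}$, then $-1\in H$
stabilises $\Psi$, and we are done.  Otherwise the set of
$\chi\in\Omega$ with $\chi^{-1}\notin\Omega$ is a non-empty,
Galois-stable subset of~$\Omega'$.  It has at least three elements by
Lemma~\ref{lem:basic}(3), and its complement in $\Omega'$ has even
size.  So it is all of $\Omega'$.  In particular $\Xi$ and $\Omega'$
are Galois-stable, and Lemma~\ref{lem:kronecker} shows that
$\ker\Xi+\ker\Omega'$ has finite index in~$\Lambda$.

Suppose that $h\Psi$ is admissible and that $h$ acts as $-1$ on~$V'$.
Take $\alpha\in\Psi$ with $\chi=e^\alpha\in\Omega'$.  Then
$\chi'=e^{h\alpha}$ lies in $\Omega'$, because
$\rho_{\chi'}=-\rho_\chi\in V'$.  As
$\alpha+h\alpha\in\sum\C x_j$, the character $\chi\chi'$ is trivial on
$\ker\Xi$, as well as on $\ker\Omega'$.  By Lemma~\ref{lem:basic}(1)
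it is trivial, which contradicts $\chi^{-1}\notin\Omega$.  So all
admissible sets lie in $B_t\Psi$, as required.

\smallskip

\emph{Case $k'=0$.}  Then all characters in $\Omega'$ are non-real,
so $d'$ is even, and $\nu(H)\le2^t\,t!$.  By \eqref{equ:assume} we
must have $d'=2$.  The next lemma rules this out and completes the
proof of Proposition~\ref{pro:n}.

\begin{lem}
  If $k'=0$ and $d'=2$, then $\nu(H)\le2^{t-1}(t-1)!=b(3t+2)$.
\end{lem}

\begin{proof}
  We identify $V$ with $\R^t$ by means of the basis $x_1,\dots,x_t$.
  We have $\Omega'=\{\chi^{\pm1}\}$ and
  $\Psi=\{\pm x_1,\dots,\pm x_t,\pm\ii\theta\}$, where
  $e^{\ii\theta}=\chi$.  Thus $\nu(H)\le|\cS|$ for
  \[
    \cS=\{v\in B_t\theta\mid e^{\ii v}=\chi\}.
  \]
  We assume that $|\cS|>2^t\,t!/(2t)$ and derive a contradiction.

  \emph{Step 1: the Galois orbits.}  By Lemma~\ref{lem:basic}(3) the
  Galois orbits are closed under inversion.  They induce a partition
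  of $\{1,\dots,t\}$ into \emph{parts}.  The part $J_0$ belonging to
  the orbit of $\chi$ is non-empty, by Lemma~\ref{lem:kronecker} and
  because $\chi$ has infinite order.  If $O$ has part $J$, the
  annihilator of $\Lambda_O$ is spanned by the $x_j$ with $j\notin J$.
  So $\bigoplus_O\Lambda_O$ has finite index in $\Lambda$, and
  \[
    M:=\Hom(\Lambda,2\pi\Q)=\bigoplus\nolimits_JM_J,\qquad
    M_J=M\cap\R^J,\quad\dim_\Q M_J=|J| .
  \]
  Let $v_J$ denote the component of $v$ in~$\R^J$.  The character
  $\chi$ is trivial on $\Lambda_O$ whenever $\chi\notin O$.  Hence,
  for $v,v'\in\cS$,
  \begin{equation}\label{equ:cosets}
    v_J\in M_J\ \text{ for }J\ne J_0,\qquad
    v_{J_0}\notin M_{J_0},\qquad v_{J_0}-v'_{J_0}\in M_{J_0}.
  \end{equation}

  Suppose that $0\ne y\in\Q^t$ and that $\gamma y\in M$ for some real
  $\gamma\ne0$.  We claim:
  \begin{enumerate}
  \item[(i)] if the support of $y$ is a single point, then it is a
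    part;
  \item[(ii)] if the support of $y$ meets $J_0$, then it is a single
    point.
  \end{enumerate}
  Indeed, take $y$ integral.  The kernel of $\prod\psi_j^{y_j}$ has
  corank~$1$.  So for every Galois automorphism $\sigma$ the vector
  $\sum y_j\rho_{\sigma\psi_j}$ is a multiple of $y$, and its support
  is empty or that of~$y$.  This gives (i).  For (ii) choose $\sigma$
  with $\sigma\psi_j=\chi$ for some $j$ in the support, which lowers
  the size of the support by exactly one.

  \emph{Step 2: every part has size at most $t/4$.}  Let $O$ have part
  $J$ of size $m>t/4$.  Put $\Delta=O\cap\Xi$, and let $Y$ consist of
  the $a\in\Q^O$ with $a_{\psi^{-1}}=-a_\psi$ for all $\psi\in O$.
  Then $\rho$ identifies $Y_\R\cap\R^\Delta$ with~$\R^J$.
  Proposition~\ref{pro:count} applies to $M_J$ with $s=0$ and
  $F=\{\pm\theta_j/2\mid1\le j\le t\}$, and $D\le16\,n^{4/5}$.  By
  \eqref{equ:cosets} there are at most $R^mn^D\le n^{0.61m}\le m!/t$
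  possibilities for~$v_J$.  Hence
  $|\cS|\le2^{t-m}(t-m)!\,m!/t\le2^t\,t!/(2t)$, a contradiction.

  \emph{Step 3: every part other than $J_0$ is a single point.}  If
  the coordinates of $v\in\cS$ are chosen one after another, there are
  at most $2(t-i)$ possibilities after $i$ choices have been made.
  The product of these numbers is $2^t\,t!$, and by assumption we
  cannot save a factor~$2t$.

  Let $|J|\ge2$.  Some coordinate maps $M_J$ onto a $\Q$-space of
  dimension at least~$2$.  For otherwise $M_J$ would be the direct sum
  of its coordinate images, contrary to~(i).  Hence $v_J$ is
  determined by $|J|-1$ suitable coordinates.  If $J$ is treated
  within the first $t/2$ choices, this saves a factor of at least~$t$.
  If $J_0$ is a single point, then by \eqref{equ:cosets} the possible
  values of $v_{J_0}$ have distinct absolute values, and treating
  $J_0$ first saves a factor~$2$.  So $J_0$ saves a factor of at least
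  $2$ in any case, and by Step~2 a further part with $|J|\ge2$ would
  bring the saving to~$2t$.

  \emph{Step 4: conclusion.}  Put $m=|J_0|$, and let $N_0$ be the
  number of possibilities for~$v_{J_0}$.  For $j\notin J_0$ the
  coordinate $v_j$ lies in $M_{\{j\}}$, which we view as a
  one-dimensional $\Q$-subspace of~$\R$.  Let $Q_1,\dots,Q_\kappa$ be
  the distinct subspaces which occur, with multiplicities
  $t_1,\dots,t_\kappa$.  Given $v_{J_0}$, the absolute values of the
  other coordinates are known as a multiset, and each non-zero one
  lies in at most one~$Q_i$.  Therefore
  \begin{equation}\label{equ:final}
    |\cS|\le N_0\,2^{t-m}\,t_1!\cdots t_\kappa!\le
    N_0\,2^{t-m}\,(t-m-\kappa+1)! .
  \end{equation}

  Let $m\ge2$ and $\kappa\ge2$.  By Step~3,
  $N_0\le2^m\,t!/(t\,(t-m)!)$.  So \eqref{equ:final} saves a factor
  $t(t-m)\ge2t$.

  Let $m\ge2$ and $\kappa=1$.  The coordinates of $\theta$ outside
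  $Q_1$ must be placed, with signs, in $J_0$, and this can be done in
  at most $2^m\,m!$ ways.  The placement determines $v_{J_0}$, because
  $M_{J_0}\cap Q_1^{J_0}=0$ by (i) and~(ii).  So \eqref{equ:final}
  saves a factor $\binom tm\ge2t$.

  Finally, let $m=1$.  We claim that $N_0\le\kappa$, and may assume
  that $N_0\ge2$.  The possible values of $v_{J_0}$ have distinct
  absolute values.  So each of them occurs, up to sign, outside $J_0$
  in another element of $\cS$, and thus lies in some~$Q_i$.  If two of
  them lay in the same $Q_i$, then $M_{J_0}=Q_i$ as subspaces of $\R$,
  by \eqref{equ:cosets}.  This would give a vector $y$ with two-point
  support violating~(ii).  The claim follows, and \eqref{equ:final}
  yields $|\cS|\le\kappa\,2^{t-1}(t-\kappa)!\le2^{t-1}(t-1)!$, as
  $1\le\kappa\le t-1$.  This is the final contradiction.
\end{proof}

%%%%%

\section{Proofs of the main results}\label{sec:proofs}

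\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} and of
  Corollary~\ref{cor:D}]
  Let $(\Gamma,G)$ be a standard pair.  If $G$ is nilpotent, then
  $\Gamma$ is rigid.  Otherwise $k\ge1$, and \eqref{equ:index} and
  Proposition~\ref{pro:reduction} give
  \[
    \iota(\Gamma,G)\le|\cD(\Gamma,G)|\le\nu(H).
  \]
  By Proposition~\ref{pro:k} we have $\nu(H)\le\mu(k)/2$.  If
  $n=\dim G\ge10^{200}$, then $n\ge k+d$ and Proposition~\ref{pro:n}
  gives $\nu(H)\le b(n)$.  Examples~\ref{exm:k} and~\ref{exm:n} show
  that $\iota(\Gamma,G)$, and hence also $|\cD(\Gamma,G)|$, attains
  these bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
  If $\Gamma$ is not rigid, then Proposition~\ref{pro:reduction} and
  Lemma~\ref{lem:basic}(4) give $\dim G\ge k+d\ge2k+2$.  The bound now
  follows from Theorem~\ref{thm:A}.  Since $\mu(1)=2$, the same
  theorem forces $k\ge2$, and so $\dim G\ge6$.  Example~\ref{exm:n}
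  provides a standard pair of dimension $6$ which is not rigid.
\end{proof}

\end{document}
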